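\documentclass[11pt]{amsart}

\usepackage{amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mcal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\mbb}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\gf}[1]{\ensuremath{\mathrm{GF}(#1)}}
\newcommand{\dash}{\nobreakdash-\hspace{0pt}}
\newcommand{\ML}{$M$\protect\dash logic}

\title[Spikes and the missing axiom]
{Spikes and the missing axiom of matroid theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Mayhew, Newman, and Whittle proved that no finite set of sentences in
\ML, a fragment of monadic second-order logic, axiomatizes the
representable matroids, or the matroids representable over a given
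infinite field.
We give a short, self-contained proof of their theorem.
It uses spikes whose dependent transversals are lines of a finite
affine plane, and it needs only elementary linear algebra.
\end{abstract}

\section{Introduction}

The question of which matroids come from matrices goes back to
Whitney \cite{Whi35}.
Since three axioms on a rank function suffice to define matroids, one
might hope that a few more, of a similar kind, would define the
representable ones.
Mayhew, Newman, and Whittle \cite{MNW14} made `of a similar kind'
precise by introducing \emph{\ML}.
Its sentences speak of ranks and cardinalities, and quantify in a
restricted way over subsets and elements.
It can express the rank axioms, and the absence of any fixed minor.
Their main theorem says that it cannot express representability.
For a set, \mcal{F}, of fields, write $M(\mcal{F})$ for the class of
matroids having a representation over some member of \mcal{F}.

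\begin{theorem}[\cite{MNW14}]
\label{main}
Suppose that some field in \mcal{F} is infinite.
Then there is no finite set, \mcal{K}, of \ML\ sentences such that the
structures satisfying the rank axioms and \mcal{K} are exactly the
matroids in $M(\mcal{F})$.
\end{theorem}

Our purpose is to give a simpler proof.
The only earlier proof we know is the original one.
It constructs \emph{Kinser matroids} by truncating certain transversal
matroids.
Kinser's rank inequalities \cite{Kin11} show that relaxing one
circuit-hyperplane destroys representability, and a long analysis of
circuits shows that relaxing a second one restores it.
Four patterns of quantifiers are then treated in turn.
We use none of these results.
In place of Kinser's inequalities we add up a collection of vectors in
two ways, and in place of the double relaxation we choose weights
greedily.

Two other theorems say that the `missing axiom' is lost, but neither
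contains Theorem~\ref{main}.
That of V\'{a}mos \cite{Vam78} concerns a first-order language and
possibly infinite objects.
A later theorem of Mayhew, Newman, and Whittle \cite{MNW18} concerns the
language $\mathit{MS}_{0}$, which allows arbitrary quantification over
subsets, but has no rank function and no arithmetic.
As its authors point out, that result and Theorem~\ref{main} are
independent.

Several of our ingredients are borrowed.
Once the set variables of a sentence are fixed, it can examine only
boundedly many members of a family of widely separated sets.
This idea comes from \cite{MNW14}, and Lemma~\ref{local} is a
streamlined form of it.
Changing the rank of one transversal of a spike, in order to deceive a
rank oracle, goes back to Seymour \cite{Sey81}; see also Geelen and
Whittle \cite[Section~2]{GW16}.
Our spikes have long legs, and are examples of Zaslavsky's complete lift
matroids \cite{Zas91}.
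The passage between representations of such matroids and additive
weights is standard \cite{Zas03,FPS22}, and we prove what we need of it.
DeVos, Funk, and Pivotto \cite{DFP14} construct related minimal
obstructions to the existence of weights.
Our contribution is the choice of family, and the way it is played
against the axioms.

The strategy is as follows.
Each set, \mcal{A}, of non-vertical lines in an affine plane determines
a spike in which exactly those transversals that belong to \mcal{A} are
dependent (Section~\ref{spikes}).
If \mcal{A} is small, the spike is representable over every infinite
field.
If \mcal{A} consists of all the lines with two given slopes, except for
one, it is representable over no field.
We choose two slopes that the existential axioms overlook when
$\mcal{A}=\emptyset$, and so obtain a non-representable spike satisfying
those axioms.
If it violated a universal axiom, then a few of its lines would be
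responsible, and those lines alone would give a representable spike
violating the same axiom.

\section{The logical language}
\label{logic}

We recall the definitions from \cite{MNW14}.
A \emph{structure} is a pair $(E,r)$, where $E$ is a finite set and $r$
assigns a non-negative integer to each subset of $E$.
It is \emph{representable} over a field if there is a map, $v$, from $E$
to a vector space over that field such that $r(X)$ is the dimension of
the span of $v(X)$ for all $X\subseteq E$.
Such a structure is necessarily a matroid.

\subsection{Terms and formulas}
There are set variables $X_{1},X_{2},\ldots$ and element variables
$x_{1},x_{2},\ldots$.
\emph{Set terms} are built from $E$, $\emptyset$, the variables $X_{i}$,
and the singletons $\{x_{j}\}$ by union, intersection, and
complementation.
\emph{Integer terms} are sums of non-negative integer constants and
expressions $|\tau|$ and $r(\tau)$, where $\tau$ is a set term.
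An atomic formula relates two element variables by $=$, two set terms by
$=$ or $\subseteq$, two integer terms by $=$ or $\leq$, or an element
variable and a set term by $\in$.
Formulas are built from these with $\neg$, $\land$, $\lor$, and
quantifiers, and have their natural meaning in a structure.

\subsection{\ML}
Consider a sentence
\begin{equation}
\label{form}
QX_{1}\cdots QX_{m}\ Q_{1}x_{1}\cdots Q_{n}x_{n}\ \psi,
\end{equation}
where $Q,Q_{1},\ldots,Q_{n}\in\{\exists,\forall\}$ and $\psi$ has no
quantifiers.
We call it \emph{existential} if $Q=\exists$, and \emph{universal} if
$Q=\forall$.
Negating a universal sentence, and moving the negation past the
quantifiers, gives an existential sentence with the same variables and
terms.
A sentence belongs to \emph{\ML} if it is equivalent to one of the form
\eqref{form} with $Q_{1}=\cdots=Q_{n}$.
We will not need this last restriction.

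A structure is a matroid precisely when it satisfies the \emph{rank
axioms}, which are the following universal sentences.
\begin{enumerate}[label={\bf R\arabic*}]
\item $\forall X_{1}\ r(X_{1})\leq |X_{1}|$
\item $\forall X_{1}\forall X_{2}\
\neg(X_{1}\subseteq X_{2})\lor r(X_{1})\leq r(X_{2})$
\item $\forall X_{1}\forall X_{2}\
r(X_{1}\cup X_{2})+r(X_{1}\cap X_{2})\leq r(X_{1})+r(X_{2})$
\end{enumerate}

\section{Spikes with long legs}
\label{spikes}

Let $q\geq 3$ be a prime, and let $P=\gf{q}^{2}$ be the set of points of
the affine plane of order $q$.
The $q$ vertical lines $\{a\}\times\gf{q}$ are called \emph{legs}, and
from now on \emph{line} means non-vertical line.
A \emph{transversal} is a subset of $P$ with exactly one point in each
leg.
Every line is a transversal, and distinct lines share at most one point.
There are $q$ slopes, and the lines with any one slope partition $P$.

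Let $E=P\cup\{t\}$, where $t$ is a new element, the \emph{tip}.
For $X\subseteq E$, let $\ell(X)$ be the number of legs that meet $X$.
Put $\delta(X)=1$ if $X$ contains $t$ or contains two points of the same
leg, and put $\delta(X)=0$ otherwise.
Given a set, \mcal{A}, of lines, define the structure
$M_{\mcal{A}}=(E,r_{\mcal{A}})$ by
\[
r_{\mcal{A}}(X)=
\begin{cases}
q-1&\text{if }X\in\mcal{A},\\
\min\{q,\ \ell(X)+\delta(X)\}&\text{otherwise.}
\end{cases}
\]
Thus $r_{\mcal{A}}$ and $r_{\mcal{B}}$ differ only on the lines that
belong to exactly one of \mcal{A} and \mcal{B}.
We will not have to check that every $M_{\mcal{A}}$ is a matroid.

If $f$ maps $P$ to a field or a vector space, and $Y\subseteq P$, then
$f[Y]$ stands for $\sum_{p\in Y}f(p)$.

\begin{proposition}
\label{few}
If $|\mcal{A}|^{2}<q$, then $M_{\mcal{A}}$ is representable over every
infinite field.
\end{proposition}

\begin{proof}
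Let \mbb{K} be an infinite field.
We first find weights $w\colon P\to\mbb{K}$ such that
\begin{enumerate}[label=(\roman*)]
\item distinct points of the same leg have distinct weights, and
\item a transversal, $T$, satisfies $w[T]=0$ if and only if
$T\in\mcal{A}$.
\end{enumerate}
Choose $u\colon P\to\mbb{K}$ so that the sums $u[Y]$, for
$Y\subseteq P$, are all different.
This can be done one point at a time, as each new value need only avoid
the finitely many differences of earlier sums.
Fewer than $q$ points lie on two or more lines of \mcal{A}, so some leg,
$H$, contains no such point.
Hence the lines $L\in\mcal{A}$ meet $H$ in distinct points $p_{L}$.
Set
\[
w(p_{L})=-u[L-p_{L}]\qquad\text{for each }L\in\mcal{A},
\]
and let $w$ agree with $u$ at all other points.

Only weights in $H$ have been altered.
The altered weights are distinct, because the sets $L-p_{L}$ are
distinct.
If $w(p_{L})=u(p)$ for some $p\in H$, then
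$u[(L-p_{L})\cup p]=0=u[\emptyset]$, which is impossible.
This proves (i).
Next, let $T$ be a transversal.
If $T$ contains none of the points $p_{L}$, then $T\notin\mcal{A}$ and
$w[T]=u[T]\ne 0$.
If $T$ contains $p_{L}$, then $w[T]=u[T-p_{L}]-u[L-p_{L}]$, which is zero
exactly when $T=L$.
As $L$ is the only member of \mcal{A} through $p_{L}$, this proves (ii).

Now let $e_{a}$, for $a\in\gf{q}$, be $q$ vectors in $\mbb{K}^{q-1}$ with
sum zero, any $q-1$ of which are independent.
(Take a basis and the negative of its sum.)
Define $v\colon E\to\mbb{K}^{q-1}\times\mbb{K}$ by
\[
v(t)=(0,1)\qquad\text{and}\qquad
v(p)=(e_{a},w(p))\quad\text{for }p=(a,b)\in P.
\]
Let $X\subseteq E$, and let $d$ be the dimension of the span of $v(X)$.
If $\delta(X)=1$, then this span contains $v(t)$, by (i), so
$d=1+\min\{q-1,\ell(X)\}$.
If $\delta(X)=0$ and $\ell(X)<q$, then the first components are
independent, so $d=\ell(X)$.
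In the remaining case $X$ is a transversal.
Up to scaling, the only linear relation among the first components is
that their sum is zero, so $d=q-1$ if $w[X]=0$, and $d=q$ otherwise.
By (ii), we have $d=r_{\mcal{A}}(X)$ in every case.
\end{proof}

\begin{proposition}
\label{slopes}
Let \mcal{A} be obtained from the set of all lines with two given slopes
by removing one line, $L^{*}$.
Then $M_{\mcal{A}}$ is not representable over any field.
\end{proposition}

\begin{proof}
Suppose that $v$ is a representation, and fix $L_{0}\in\mcal{A}$.
This line has rank $q-1$ and its proper subsets are independent, so we
can scale its vectors by non-zero scalars to make $v[L_{0}]=0$.
Let $p\in P-L_{0}$, and let $p'$ be the point of $L_{0}$ in the same leg
as $p$.
Each of $\{p,t\}$, $\{p',t\}$, and $\{p,p',t\}$ has rank two, so we can
scale $v(p)$ to make $v(p)-v(p')$ a multiple of $v(t)$.
Once this is done for every such $p$, the sum $v[L]=v[L]-v[L_{0}]$ is a
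multiple of $v(t)$ for every line $L$.

If $L\in\mcal{A}$, then $r_{\mcal{A}}(L)<r_{\mcal{A}}(L\cup t)$, so
$v(t)$ is not in the span of $v(L)$, and therefore $v[L]=0$.
Summing over the lines with the slope that $L^{*}$ does not have gives
$v[P]=0$.
Summing over the lines with the other slope gives $v[P]=v[L^{*}]$.
Hence $v[L^{*}]=0$, although $r_{\mcal{A}}(L^{*})=q=|L^{*}|$.
This is a contradiction.
\end{proof}

\section{Proof of the main theorem}

We prove Theorem~\ref{main} in the following form.

\begin{theorem}
\label{main2}
Let \mbb{K} be an infinite field, and let \mcal{K} be a finite set of
existential and universal sentences.
If every \mbb{K}\dash representable matroid satisfies \mcal{K}, then so
does some matroid that is representable over no field.
\end{theorem}

Theorem~\ref{main} follows on taking \mbb{K} to be an infinite member of
\mcal{F}, since every \ML\ sentence is equivalent to an existential or a
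universal one.
We need one fact about the language.

\begin{lemma}
\label{local}
Let $S$ be an existential sentence with fewer than $q-1$ element
variables, in which the symbol $r$ occurs $k$ times.
If $M_{\mcal{A}}$ satisfies $S$, then there is a set, \mcal{W}, of at
most $k$ lines such that $M_{\mcal{B}}$ satisfies $S$ whenever
$\mcal{B}\cap\mcal{W}=\mcal{A}\cap\mcal{W}$.
\end{lemma}

\begin{proof}
Write $S$ as in \eqref{form}, and fix values of $X_{1},\ldots,X_{m}$ that
witness $S$ in $M_{\mcal{A}}$.
The value of a set term, $\tau$, now depends only on the assignment of
$x_{1},\ldots,x_{n}$.
Union, intersection, and complementation act element by element, so the
values of $\tau$ under two assignments agree outside the at most $2n$
elements that those assignments use.
Distinct lines differ in at least $2(q-1)>2n$ elements.
Hence at most one line occurs as a value of $\tau$.

Let \mcal{W} consist of the lines that occur as values of the terms
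$\tau$ for which $r(\tau)$ appears in $\psi$.
Then $|\mcal{W}|\leq k$.
If $\mcal{B}\cap\mcal{W}=\mcal{A}\cap\mcal{W}$, then $r_{\mcal{A}}$ and
$r_{\mcal{B}}$ agree on every value of every such term.
So, under each assignment of $x_{1},\ldots,x_{n}$, the formula $\psi$ has
the same truth value in $M_{\mcal{B}}$ as in $M_{\mcal{A}}$.
Therefore the same sets witness $S$ in $M_{\mcal{B}}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main2}}]
We may add the rank axioms to \mcal{K}, so that every structure
satisfying \mcal{K} is a matroid.
Let $c$ be the total number of occurrences of $r$ and of element
variables in the sentences of \mcal{K}, and choose a prime $q>c^{2}+1$.

By Proposition~\ref{few}, $M_{\emptyset}$ satisfies \mcal{K}.
Apply Lemma~\ref{local} to $M_{\emptyset}$ and each existential sentence
in \mcal{K}.
Together, the resulting sets contain at most $c\leq q-2$ lines, so there
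are two slopes that none of these lines has.
Let \mcal{A} consist of all but one of the lines with these two slopes.
Then $M_{\mcal{A}}$ satisfies every existential sentence in \mcal{K}.

Suppose that $M_{\mcal{A}}$ violates a universal sentence
$S\in\mcal{K}$.
Apply Lemma~\ref{local} to $M_{\mcal{A}}$ and $\neg S$ to obtain a set,
\mcal{W}, of at most $c$ lines.
Then $M_{\mcal{A}\cap\mcal{W}}$ also violates $S$.
But $|\mcal{A}\cap\mcal{W}|^{2}\leq c^{2}<q$, so
$M_{\mcal{A}\cap\mcal{W}}$ is \mbb{K}\dash representable by
Proposition~\ref{few}, contrary to the hypothesis on \mcal{K}.

Thus $M_{\mcal{A}}$ satisfies \mcal{K}, and in particular it is a
matroid.
By Proposition~\ref{slopes}, it is representable over no field.
\end{proof}

\begin{remark}
Theorem~\ref{main2} is slightly stronger than Theorem~\ref{main}, since
it allows the element quantifiers in \eqref{form} to alternate.
The argument does need the set quantifiers in each sentence to agree.
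It therefore does not settle the conjecture in \cite{MNW14} that
Theorem~\ref{main} holds for arbitrary sentences of the language in
Section~\ref{logic}.
\end{remark}

\end{document}
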